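\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\cf}{\operatorname{cf}}

\title[Counterexamples to discretisation]{Counterexamples to discretisation for inverse semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnone, Corti\~nas and Mukherjee conjectured that an excisive, homotopy invariant, matricially stable functor which commutes with direct sums cannot distinguish the algebra of an inverse semigroup from that of its underlying discrete groupoid.
We disprove this, assuming that a weakly compact cardinal exists; the inverse semigroup is a chain of idempotents.
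With no set-theoretic hypothesis, we obtain counterexamples which commute with all direct sums up to any prescribed size,
and we show that discretisation fails in periodic cyclic homology and in bivariant algebraic $K$-theory for a countable inverse semigroup.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the circle of ideas to which our three results (Theorems~\ref{thm:main}, \ref{thm:zfc} and \ref{thm:hp}) belong.
Precise definitions are collected in Section~2.

An inverse semigroup $S$ carries two structures: a groupoid and a partial order.
Its algebra $kS$ depends on both.
It is the Steinberg algebra of Paterson's universal groupoid \cite{Paterson,St2}, whose space of identities is the Boolean space of filters of idempotents.
If we forget the order, we are left with a discrete groupoid $\mathsf{G}_{d}(S)$,
and its algebra is merely a direct sum of matrix algebras over group algebras.
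There is a canonical homomorphism $\rho$ from this second algebra to matrices over the first.
When $S$ is finite, the two algebras are isomorphic by M\"obius inversion \cite{St1}.
When $S$ is infinite they are usually very different, but many invariants behave as though M\"obius inversion were still available.
One says that $S$ satisfies {\em discretisation} for an invariant $\mathsf{H}$ if $\mathsf{H}(\rho)$ is an isomorphism.
This is useful well beyond inverse semigroups, since ample groupoids can be resolved by groupoids of the same kind as Paterson's \cite{LM}.

The phenomenon was discovered in the $K$-theory of $C^{\ast}$-algebras by Cuntz, Echterhoff and Li \cite{CEL},
and was extended to inverse semigroups in \cite{Norling,Li,LM}, always with the help of the Baum--Connes conjecture.
In groupoid homology it holds unconditionally; see \cite{LM}.
The algebraic version was formulated by Arnone, Corti\~nas and Mukherjee \cite{ACM}.\\

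\noindent
{\bf Terminology. }Throughout, $k$ is a field, and rings and algebras need not have an identity.
By a {\em homology theory} we mean an excisive, homotopy invariant, matricially stable functor from $k$-algebras to a triangulated category.
It is {\em $\lambda$-additive} if it commutes with direct sums of at most $\lambda$ algebras,
and {\em infinitely additive} if it is $\lambda$-additive for every cardinal $\lambda$.\\

It is shown in \cite{ACM} that discretisation can fail for Hochschild homology, which is not homotopy invariant,
but that the inverse semigroups of self-similar group actions on graphs satisfy it for every infinitely additive homology theory.
This led to the following, posed there over any commutative ground ring.

\begin{conjecture}[Arnone--Corti\~nas--Mukherjee]\label{conj}
Every inverse semigroup satisfies discretisation for every infinitely additive homology theory.
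\end{conjecture}

The strongest evidence that we know of is due to Corti\~nas and Li \cite{CL}.
They prove discretisation in general for the $K$-theory spectrum of the category of bisections.
They also prove it for algebraic $K$-theory and cyclic homology when the universal groupoid is proper,
and in bivariant algebraic $K$-theory, and hence in periodic cyclic homology, for self-similar actions on higher-rank graphs.

Our main theorem says that the conjecture fails for inverse semigroups of the simplest kind.
For a cardinal $\kappa$, let $S_{\kappa}$ be the chain $\{e_{\alpha} \colon \alpha < \kappa\}$,
with $e_{\alpha}e_{\beta} = e_{\min(\alpha,\beta)}$ and with a zero adjoined.

\begin{theorem}\label{thm:main}
Let $\kappa$ be a weakly compact cardinal and let $k$ be a field with $|k| < \kappa$, such as $\mathbb{Q}$ or $\mathbb{C}$.
Then there is an infinitely additive homology theory for which $S_{\kappa}$ does not satisfy discretisation.
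\end{theorem}

Thus Conjecture~\ref{conj} is false if there is a weakly compact cardinal, and it has no proof in ZFC unless such cardinals are inconsistent.
We have not removed the large cardinal from this statement.
It is used only to handle direct sums of unlimited size, and the next two theorems are proved in ZFC.

\begin{theorem}\label{thm:zfc}
For every field $k$ and every cardinal $\lambda$, there are a $\lambda$-additive homology theory and a cardinal $\kappa$
such that $S_{\kappa}$ does not satisfy discretisation for that theory.
\end{theorem}

The mechanism is the same in both cases.
We enlarge each algebra by formal limits of $\kappa$-indexed families, and multiply limits by letting the second index run ahead of the first.
Since $e_{\alpha}e_{\beta} = e_{\alpha}$ for $\alpha < \beta$, the limit of a chain of idempotents is a new idempotent.
The limit of an orthogonal family has square zero, and homotopy $K$-theory does not see it.
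Discretisation exchanges the first kind of family for the second.

Our third result concerns a classical invariant and a countable inverse semigroup whose idempotents again form a chain.

\begin{theorem}\label{thm:hp}
Let $k$ have characteristic zero.
There is a countable inverse semigroup, with one non-zero $\mathcal{D}$-class and only trivial subgroups,
which satisfies discretisation neither for periodic cyclic homology nor for bivariant algebraic $K$-theory.
\end{theorem}

\noindent
{\bf Attributions. }The product of limits in Section~5 is modelled on the Arens product \cite{Arens}.
That large cardinals yield new functors commuting with countable direct sums is familiar from the \L o\'s--Eda theorem \cite{EM}.
The way in which the Erd\H{o}s--Rado theorem stands in for a large cardinal in Lemma~\ref{lem:ramsey} is due to Morley \cite{Morley}.
The $2 \times 2$ matrix argument in Lemma~\ref{lem:morita} is a standard one; see \cite{Cortinas}.
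It was Burghelea \cite{Burghelea} who observed that a non-nilpotent Euler class contributes to the periodic cyclic homology of a group algebra.
Theorem~\ref{thm:hp} transports such a class to an inverse semigroup with trivial subgroups.

\section{Inverse semigroups and homology theories}

Inverse semigroups have a zero, and $kS$ is the algebra with basis $S \setminus \{0\}$ and multiplication induced from $S$.
Let $E$ be the set of non-zero idempotents.
The groupoid $\mathsf{G}_{d}(S)$ has $E$ as its set of identities, and each non-zero $s \in S$ is an arrow from $s^{-1}s$ to $ss^{-1}$.
Its algebra $k\mathsf{G}_{d}(S)$ has a basis $\{\delta_{s}\}$, where $\delta_{s}\delta_{t} = \delta_{st}$ if $s^{-1}s = tt^{-1}$ and $\delta_{s}\delta_{t} = 0$ otherwise.

For a non-empty set $X$, let $M_{X}$ be the algebra of $X \times X$ matrices over $k$ with finitely many non-zero entries,
and let $E_{x,y}$ be its matrix units.
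Put $M_{X}A = M_{X} \otimes A$.
A {\em corner embedding} is a map $\iota \colon A \to M_{X}A$ of the form $a \mapsto E_{x,x} \otimes a$.
The {\em discretisation homomorphism} \cite{ACM,CL} is
$$\rho \colon k\mathsf{G}_{d}(S) \to M_{E}(kS), \qquad \rho(\delta_{s}) = E_{ss^{-1},\,s^{-1}s} \otimes s.$$

A functor $\mathsf{H}$ from $k$-algebras to a triangulated category is
{\em excisive} if it takes extensions of algebras to distinguished triangles, naturally in the extension.
It is {\em homotopy invariant} if it inverts every inclusion $A \to A[t]$.
It is {\em matricially stable} if it inverts every corner embedding, with no restriction on the size of $X$.

\section{Homotopy $K$-theory}

We use Weibel's functor $\KH$ from rings to spectra \cite{Weibel}; see also \cite{Cortinas}.
Call a ring homomorphism an {\em equivalence} if $\KH$ takes it to an equivalence of spectra.
We need the equality $\KH_{0}(k) = \mathbb{Z}$ and the following facts.
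\begin{enumerate}[(K1)]
\item $\KH$ takes extensions of rings to fibre sequences.
\item The inclusion $R \to R[t]$ is an equivalence.
\item The corner embeddings $R \to M_{n}(R)$ are equivalences, for finite $n$.
\item $\KH$ vanishes on nilpotent rings.
\item $\KH$ commutes with filtered colimits, and hence with direct sums.
\end{enumerate}
We also need Morita invariance for rings which may lack local units, and we include a proof.

\begin{lemma}\label{lem:morita}
If $e$ is an idempotent in a ring $R$, then the inclusion $eRe \to ReR$ is an equivalence.
\end{lemma}
\begin{proof}
Put $B = eRe$, a ring with identity.
For a square matrix $P$ over $B$, let $B_{P}$ be the ring of matrices over $B$ of the same size as $P$, with product $m \ast m' = mPm'$.
A factorization $P = VQU$ gives a homomorphism $B_{P} \to B_{Q}$, $m \mapsto UmV$.
Call such homomorphisms {\em standard}; they are closed under composition.
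Note that $B_{P^{\oplus n}} = M_{n}(B_{P})$.

We claim that every standard homomorphism $\phi \colon B_{P} \to B_{P^{\oplus n}}$ is an equivalence.
If $\phi$ is given by $U$ and $V$, then $U \oplus 1$ and $V \oplus 1$ give a homomorphism $\Theta \colon M_{2}(B_{P}) \to M_{n+1}(B_{P})$.
Its restriction to the lower corner is a corner embedding, so $\Theta$ is an equivalence by (K3).
Its restriction to the upper corner is $\phi$ followed by the equivalence $M_{n}(B_{P}) \to M_{n+1}(B_{P})$.
This proves the claim.

The ring $ReR$ is the directed union of the subrings $R_{0} = \sum_{i,j=1}^{n} x_{i}By_{j}$,
where $x_{i} \in Re$, $y_{j} \in eR$, $x_{1} = y_{1} = e$, and $ex_{i} = 0 = y_{i}e$ for $i \geq 2$.
By (K5), it suffices to treat $B \to R_{0}$.
Regard $x = (x_{i})$ as a row and $y = (y_{j})$ as a column, and put $P = yx \in M_{n}(B)$.
Then $m \mapsto xmy$ is a surjective homomorphism $B_{P} \to R_{0}$.
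Each $m$ in its kernel satisfies $PmP = 0$, so the kernel has cube zero and the map is an equivalence.
Now consider the standard homomorphisms
$$B \stackrel{f}{\longrightarrow} B_{P} \stackrel{g}{\longrightarrow} M_{n}(B) \stackrel{h}{\longrightarrow} M_{n}(B_{P}),$$
where $f(b) = bE_{1,1}$, $g(m) = mP$ and $h = M_{n}(f)$.
The first row of $P$ is $(e,0,\ldots,0)$, so $gf$ is a corner embedding.
The map $hg$ is an equivalence by the claim.
Hence $g$, and then $f$, is an equivalence.
The composite of $f$ with $B_{P} \to R_{0}$ is the inclusion of $B$.
\end{proof}

\section{Conditions and presheaves}

From here to the end of Section~7, $\kappa$ is a strong limit cardinal with $\cf \kappa > \max(|k|,\aleph_{0})$.
For $X \subseteq \kappa$ and $n \geq 0$, let $[X]^{n}$ be the set of strictly increasing $n$-tuples from $X$.
We define a set $\mathbb{P}$, whose elements are called {\em conditions}, in one of two ways.
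\begin{enumerate}
\item If $\kappa$ is weakly compact, a condition is a set $p = \{X\}$ with $X \subseteq \kappa$ and $|X| = \kappa$.
\item Otherwise, a condition is a set $p$ of subsets of $\kappa$ with $\sup_{X \in p}|X| = \kappa$.
\end{enumerate}
Write $q \leq p$ if each member of $q$ is contained in a member of $p$.
Put $[p]^{n} = \bigcup_{X \in p}[X]^{n}$.
These sets are non-empty, and $[q]^{n} \subseteq [p]^{n}$ when $q \leq p$.

\begin{lemma}\label{lem:ramsey}
Let $p$ be a condition and let $c \colon [\kappa]^{n} \to I$, where $|I| < \cf \kappa$.
Then $c$ is constant on $[q]^{n}$ for some $q \leq p$.
\end{lemma}
\begin{proof}
We may assume that $n \geq 1$.
A weakly compact cardinal satisfies $\kappa \to (\kappa)^{n}_{\mu}$ for all finite $n$ and all $\mu < \kappa$ \cite[Section~7]{Kanamori}, which settles the first case.

In the second case we use the Erd\H{o}s--Rado theorem: $\beth_{n-1}(\mu)^{+} \to (\mu^{+})^{n}_{\mu}$ for infinite $\mu$ \cite[Section~7]{Kanamori}.
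Let $\mu$ be an infinite cardinal with $|I| \leq \mu < \kappa$.
Since $\kappa$ is a strong limit, some member of $p$ has more than $\beth_{n-1}(\mu)$ elements.
It therefore contains a set $Y_{\mu}$ of size $\mu^{+}$ such that $c$ has a constant value $i_{\mu}$ on $[Y_{\mu}]^{n}$.
As $|I| < \cf \kappa$, there is an $i$ such that $i_{\mu} = i$ for an unbounded set of cardinals $\mu < \kappa$.
Take $q = \{Y_{\mu} \colon i_{\mu} = i\}$.
\end{proof}

\noindent
{\bf Terminology. }A statement about data given at $p$ holds {\em locally} if for each $q \leq p$ it holds after restriction to some $r \leq q$.
Our statements all persist under further restriction, so finitely many of them may be combined.
To {\em homogenize} a function is to restrict by means of Lemma~\ref{lem:ramsey}.\\

Call a presheaf of spectra $Y$ on $\mathbb{P}$ {\em locally null} if every element of every group $\pi_{n}Y(p)$ is locally zero.
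Such presheaves are closed under shifts, cofibres, retracts and arbitrary direct sums.
Let $\mathcal{T}$ be the Verdier quotient, by the locally null objects, of the homotopy category of presheaves of spectra with objectwise equivalences.
It is a triangulated category with all direct sums, and the quotient functor preserves them \cite[Corollary~3.2.11]{Neeman}.
(It is Jardine's local stable homotopy category \cite{Jardine} for the dense topology on $\mathbb{P}$, so its morphisms form sets.)
A presheaf is zero in $\mathcal{T}$ exactly when it is locally null.
A map which is locally injective and locally surjective on homotopy groups has locally null cofibre, and so is invertible in $\mathcal{T}$.

Each presheaf of rings $R$ on $\mathbb{P}$ gives an object $\KH(R)$ of $\mathcal{T}$.

\begin{lemma}\label{lem:local}
Let $R$ be a presheaf of rings on $\mathbb{P}$.
\begin{enumerate}
\item If every product of two elements of $R$ is locally zero, then $\KH(R) = 0$ in $\mathcal{T}$.
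\item If $R' \subseteq R$ is a presheaf of subrings and every element of $R$ lies locally in $R'$, then $\KH(R') \to \KH(R)$ is invertible in $\mathcal{T}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (K5), each $y \in \KH_{n}(R(p))$ comes from a finitely generated subring $B$ of $R(p)$.
In (1), the image of $B$ locally has zero multiplication, so $y$ is locally zero by (K4).
In (2), the image of $B$ lies locally in $R'$, so $y$ locally comes from $\KH_{n}(R')$.

For injectivity in (2), suppose that $x \in \KH_{n}(R'(p))$ vanishes in $\KH_{n}(R(p))$.
Then $x$ comes from a class over a finitely generated subring of $R'(p)$,
and this class vanishes over a larger finitely generated subring $B$ of $R(p)$.
Since $B$ locally maps into $R'$, the class $x$ is locally zero.
\end{proof}

\section{The algebra of limits}

For a vector space $V$, put
$$\mathsf{F}(V) = \bigoplus_{n \geq 0} \operatorname{Map}([\kappa]^{n}, V).$$
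If $f$ has degree $n$ and $0 \leq i \leq n$, we insert a dummy variable by putting
$$(\partial_{i}f)(\alpha_{0}, \ldots, \alpha_{n}) = f(\alpha_{0}, \ldots, \widehat{\alpha_{i}}, \ldots, \alpha_{n}).$$
Let $N_{p}(V)$ be the subspace spanned by all the elements $f - \partial_{i}f$ together with all functions, of any degree $n$, which vanish on $[p]^{n}$.
Let $\overline{N}_{p}(V)$ consist of those $f$ such that for each $q \leq p$ there is $r \leq q$ with $f \in N_{r}(V)$.
Define
$$\mathsf{L}_{p}(V) = \mathsf{F}(V)/\overline{N}_{p}(V),$$
and write $[f]$ for the class of $f$.
As $p$ varies we obtain a presheaf $\mathsf{L}(V)$.
By construction, an element of $\mathsf{L}_{p}(V)$ which is locally zero is zero, so equations may be checked locally.

If $A$ is an algebra, then $\mathsf{F}(A)$ is an associative algebra under
$$(fg)(\mathbf{a},\mathbf{b}) = f(\mathbf{a})g(\mathbf{b}).$$
Here $f$ and $g$ have degrees $m$ and $n$, and $(\mathbf{a},\mathbf{b})$ is an increasing tuple split after its $m$th entry.
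We have $(\partial_{i}f)g = \partial_{i}(fg)$ and $f(\partial_{i}g) = \partial_{m+i}(fg)$.
Moreover, $fg$ vanishes on $[p]^{m+n}$ if $f$ vanishes on $[p]^{m}$ or $g$ vanishes on $[p]^{n}$.
Thus $N_{p}(A)$ and $\overline{N}_{p}(A)$ are ideals, and $\mathsf{L}(A)$ is a presheaf of algebras, functorial in $A$.
The elements of degree $0$ give a natural homomorphism $\eta \colon A \to \mathsf{L}(A)$, where $A$ is regarded as a constant presheaf.

Suppose that $V = \bigoplus_{i \in I} V_{i}$ with $I$ non-empty.
We call $f \colon [\kappa]^{n} \to V$ a {\em monomial}, with {\em index function} $c \colon [\kappa]^{n} \to I$,
if $f(\mathbf{a}) \in V_{c(\mathbf{a})}$ for all $\mathbf{a}$.

\begin{lemma}\label{lem:linear}\mbox{}
\begin{enumerate}
\item Each functor $\mathsf{L}_{p}$ is exact.
\item Every element of $\mathsf{L}(\bigoplus_{I} V_{i})$ is locally a finite sum of classes of monomials.
\item The map $\bigoplus_{I} \mathsf{L}(V_{i}) \to \mathsf{L}(\bigoplus_{I} V_{i})$ is injective. It is locally surjective if $|I| < \cf \kappa$.
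\item The map $\eta \colon k \to \mathsf{L}(k)$ is injective and locally surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The functor is additive, and exact sequences of vector spaces split.

(2) Let $f$ have degree $n$.
Homogenize the number of non-zero components of $f(\mathbf{a})$, so that it equals $r$ on $[q]^{n}$.
Order $I$ linearly.
For $\mathbf{a} \in [q]^{n}$ let $f_{j}(\mathbf{a})$ be the $j$th non-zero component of $f(\mathbf{a})$, and put $f_{j} = 0$ elsewhere.
Then $[f] = [f_{1}] + \cdots + [f_{r}]$ at $q$.

(3) Injectivity follows by applying $\mathsf{L}$ to the projections onto the $V_{i}$.
If $|I| < \cf \kappa$, then $I$ has fewer than $\cf \kappa$ finite subsets, and we may homogenize the support of $f(\mathbf{a})$.

(4) Since $|k| < \cf \kappa$, any $k$-valued function can be homogenized, and it then agrees with an element of degree $0$ up to dummy variables.
This gives local surjectivity.

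Suppose that $1 \in N_{q}(k)$ for some $q$.
Write $1$ as a linear combination of the given spanning elements, and choose $r \leq q$ homogenizing the finitely many functions involved.
Consider the subspace of $\mathsf{F}(k)$ whose elements are constant on $[r]^{n}$ in each degree $n$.
Adding these constants defines a linear functional on it.
This functional sends $1$ to $1$ but kills each spanning element used, which is absurd.
\end{proof}

\section{The homology theory}

Define a functor from $k$-algebras to $\mathcal{T}$ by
$$\mathsf{H}(A) = \KH(\mathsf{L}(A)).$$

\begin{proposition}\label{prop:theory}
The functor $\mathsf{H}$ is a homology theory.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:linear}(1) and (K1), an extension of algebras gives, functorially, a fibre sequence of presheaves of spectra.
Hence $\mathsf{H}$ is excisive.

The formula $[f]t^{j} \mapsto [ft^{j}]$ defines a homomorphism $\mathsf{L}(A)[t] \to \mathsf{L}(A[t])$ compatible with the inclusions of $\mathsf{L}(A)$.
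It is injective and locally surjective by Lemma~\ref{lem:linear}(3).
Homotopy invariance now follows from Lemma~\ref{lem:local}(2) and (K2).

Let $\iota \colon A \to M_{X}A$ be the corner embedding at $x \in X$.
By excision, applied to the unitization of $A$, we may assume that $A$ has an identity.
Put $R = \mathsf{L}(M_{X}A)$ and $e = \eta(E_{x,x} \otimes 1)$.
Then $\mathsf{L}(\iota)$ identifies $\mathsf{L}(A)$ with $eRe$.
By Lemma~\ref{lem:morita}, (K1) and Lemma~\ref{lem:local}(1), it suffices to show that every product of two elements of $R$ lies locally in $ReR$.

By Lemma~\ref{lem:linear}(2), we need only multiply monomials
$$f(\mathbf{a}) = E_{c(\mathbf{a}),c'(\mathbf{a})} \otimes u(\mathbf{a})
\quad\text{and}\quad
g(\mathbf{b}) = E_{d(\mathbf{b}),d'(\mathbf{b})} \otimes v(\mathbf{b}).$$
Homogenize the truth value of $c'(\mathbf{a}) = d(\mathbf{b})$, as a function of the increasing tuple $(\mathbf{a},\mathbf{b})$.
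If it is false, then $[f][g] = 0$.
If it is true, then $[f][g] = [f_{1}]\,e\,[g_{1}]$, where
$f_{1}(\mathbf{a}) = E_{c(\mathbf{a}),x} \otimes u(\mathbf{a})$ and $g_{1}(\mathbf{b}) = E_{x,d'(\mathbf{b})} \otimes v(\mathbf{b})$.
\end{proof}

\begin{proposition}\label{prop:sums}
The functor $\mathsf{H}$ is $\lambda$-additive for every $\lambda < \cf \kappa$.
If $\kappa$ is weakly compact, then $\mathsf{H}$ is infinitely additive.
\end{proposition}
\begin{proof}
Let $A = \bigoplus_{i \in I} A_{i}$.
By Lemma~\ref{lem:linear}(3), we may regard $J = \bigoplus_{I} \mathsf{L}(A_{i})$ as a presheaf of ideals in $\mathsf{L}(A)$.
By (K5), we have $\KH(J) = \bigoplus_{I} \mathsf{H}(A_{i})$.
So by (K1) and Lemma~\ref{lem:local}(1), it suffices to show that every product of two elements of $\mathsf{L}(A)$ lies locally in $J$.
When $|I| < \cf \kappa$, this is contained in Lemma~\ref{lem:linear}(3).

Now let $\kappa$ be weakly compact and $I$ arbitrary.
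Again it is enough to multiply two monomials $f$ and $g$, say of degrees $m$ and $n$ and with index functions $c$ and $d$.
Homogenize the truth value of $c(\mathbf{a}) = d(\mathbf{b})$, arriving at a condition $\{X\}$.
If it is false, then $[f][g] = 0$.
Suppose that it is true.
Given $\mathbf{a}, \mathbf{a}' \in [X]^{m}$, there is $\mathbf{b} \in [X]^{n}$ lying above both, since $X$ is unbounded in $\kappa$.
Then $c(\mathbf{a}) = d(\mathbf{b}) = c(\mathbf{a}')$.
Thus $c$ has a constant value $i$ on $[X]^{m}$.
Hence $[f]$, and therefore $[f][g]$, belongs to $\mathsf{L}(A_{i})$ at $\{X\}$.
\end{proof}

\section{The limit of a chain: proofs of Theorems~\ref{thm:main} and \ref{thm:zfc}}

Put $C = kS_{\kappa}$.
Each $\alpha < \kappa$ determines a principal filter of $S_{\kappa}$, and so a homomorphism $\chi_{\alpha} \colon C \to k$,
with $\chi_{\alpha}(e_{\gamma}) = 1$ if $\alpha \leq \gamma$ and $\chi_{\alpha}(e_{\gamma}) = 0$ otherwise.
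We shall evaluate a limit at a point below all of its variables, and also at a point above them.

Let $D$ be any algebra.
For $f \colon [\kappa]^{n} \to D \otimes C$, define $D$-valued functions of degree $n+1$ by
$$(\chi^{-}f)(\alpha,\mathbf{a}) = (1 \otimes \chi_{\alpha})(f(\mathbf{a})),
\qquad
(\chi^{+}f)(\mathbf{a},\beta) = (1 \otimes \chi_{\beta})(f(\mathbf{a})).$$
We have $\chi^{-}\partial_{i} = \partial_{i+1}\chi^{-}$ and $\chi^{+}\partial_{i} = \partial_{i}\chi^{+}$.
If $f$ vanishes on $[p]^{n}$, then $\chi^{\pm}f$ vanishes on $[p]^{n+1}$.
We therefore obtain linear maps of presheaves
$$\chi^{\pm} \colon \mathsf{L}(D \otimes C) \to \mathsf{L}(D),$$
natural in $D$.

Given $c \colon [\kappa]^{n} \to \kappa$, we may homogenize the two $\{0,1\}$-valued functions
$$(\alpha,\mathbf{a}) \mapsto \chi_{\alpha}(e_{c(\mathbf{a})})
\quad\text{and}\quad
(\mathbf{a},\beta) \mapsto \chi_{\beta}(e_{c(\mathbf{a})}).$$
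Having done so, we denote their constant values by $\varepsilon^{-}(c)$ and $\varepsilon^{+}(c)$, respectively.
For a monomial $f(\mathbf{a}) = u(\mathbf{a}) \otimes e_{c(\mathbf{a})}$, we then have
\begin{equation}\label{eq:chi}
\chi^{\pm}[f] = \varepsilon^{\pm}(c)[u].
\end{equation}

\begin{lemma}\label{lem:hom}
The maps $\chi^{-}$ and $\chi^{+}$ are algebra homomorphisms.
\end{lemma}
\begin{proof}
We may work locally, with monomials $f = u \otimes e_{c}$ and $g = v \otimes e_{d}$ for which $\varepsilon^{\pm}(c)$ and $\varepsilon^{\pm}(d)$ are defined.
On the tuples of the resulting condition,
$$\chi^{-}(fg)(\alpha,\mathbf{a},\mathbf{b})
= \chi_{\alpha}(e_{c(\mathbf{a})})\,\chi_{\alpha}(e_{d(\mathbf{b})})\,u(\mathbf{a})v(\mathbf{b})
= \varepsilon^{-}(c)\,\varepsilon^{-}(d)\,u(\mathbf{a})v(\mathbf{b}).$$
Comparing with \eqref{eq:chi} gives $\chi^{-}[fg] = \chi^{-}[f]\,\chi^{-}[g]$.
The same calculation with $(\mathbf{a},\mathbf{b},\beta)$ applies to $\chi^{+}$.
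\end{proof}

We may therefore define morphisms in $\mathcal{T}$, natural in $D$, by
$$\Delta_{D} = \KH(\chi^{-}) - \KH(\chi^{+}) \colon \mathsf{H}(D \otimes C) \to \mathsf{H}(D).$$

\begin{lemma}\label{lem:nonzero}
The morphism $\Delta_{M_{X}}$ is non-zero for every non-empty set $X$.
\end{lemma}
\begin{proof}
By naturality and matricial stability, it is enough to treat $\Delta_{k}$.
Let $w \colon [\kappa]^{1} \to C$ be given by $w(\alpha) = e_{\alpha}$.
For $\alpha < \beta$ we have
$$(ww)(\alpha,\beta) = e_{\alpha}, \qquad (\chi^{-}w)(\alpha,\beta) = 1, \qquad (\chi^{+}w)(\alpha,\beta) = 0.$$
The first equation says that $ww = \partial_{1}w$, so $[w]$ is an idempotent.
It defines a homomorphism of presheaves $\omega \colon k \to \mathsf{L}(C)$.
The other two equations give $\chi^{-}\omega = \eta$ and $\chi^{+}\omega = 0$.
Hence $\Delta_{k} \circ \KH(\omega) = \KH(\eta)$.
This is an isomorphism by Lemma~\ref{lem:linear}(4) and Lemma~\ref{lem:local}(2).
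Its domain is a constant presheaf with $\pi_{0} = \mathbb{Z}$, and so is non-zero in $\mathcal{T}$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $\rho \colon k\mathsf{G}_{d}(S_{\kappa}) \to M_{\kappa} \otimes C$ be the discretisation homomorphism.
Then $\Delta_{M_{\kappa}} \circ \mathsf{H}(\rho) = 0$.
\end{lemma}
\begin{proof}
The algebra $D = k\mathsf{G}_{d}(S_{\kappa})$ has a basis of orthogonal idempotents $\delta_{\gamma}$, for $\gamma < \kappa$.
The map $\rho$ is the homomorphism
$$\rho_{0} \colon D \to D \otimes C, \qquad \rho_{0}(\delta_{\gamma}) = \delta_{\gamma} \otimes e_{\gamma},$$
followed by the map induced by the diagonal embedding $D \to M_{\kappa}$.
By naturality, it suffices to prove that the two endomorphisms $\psi^{\pm} = \chi^{\pm} \circ \mathsf{L}(\rho_{0})$ of $\mathsf{L}(D)$ agree on $\KH$.
The inclusion of the ideal $\mathsf{L}_{p}(D)^{2}$ in $\mathsf{L}_{p}(D)$ is an equivalence, by (K1) and (K4).
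So we need only show that $\psi^{-}$ and $\psi^{+}$ agree on products.

We may check this locally, for monomials $f$ and $g$ with index functions $c$ and $d$.
Restrict to a condition at which $\varepsilon^{\pm}(c)$ and $\varepsilon^{\pm}(d)$ are defined and the truth value of $c(\mathbf{a}) = d(\mathbf{b})$ is constant.
If it is false, then $[f][g] = 0$.
Suppose that it is true.
The product $fg$ is a monomial with index function $(\mathbf{a},\mathbf{b}) \mapsto c(\mathbf{a})$, so \eqref{eq:chi} gives
$\psi^{\pm}[fg] = \varepsilon^{\pm}(c)[fg]$.
Choose an increasing tuple $(\alpha,\mathbf{a},\beta,\mathbf{b})$ from a member of the condition, and put $\gamma = c(\mathbf{a}) = d(\mathbf{b})$.
Since $\alpha$ lies below $\mathbf{a}$, both $\alpha$ and $\beta$ lie below $\mathbf{b}$, and $\beta$ lies above $\mathbf{a}$, we get
$$\varepsilon^{-}(c) = \chi_{\alpha}(e_{\gamma}) = \varepsilon^{-}(d) = \chi_{\beta}(e_{\gamma}) = \varepsilon^{+}(c).$$
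Thus $\psi^{-}[fg] = \psi^{+}[fg]$.
\end{proof}

Lemmas~\ref{lem:nonzero} and \ref{lem:zero} show that $\mathsf{H}(\rho)$ is not an isomorphism.

A weakly compact cardinal is an uncountable regular strong limit,
so it meets the standing hypotheses of Section~4 whenever $|k| < \kappa$.
Together with Propositions~\ref{prop:theory} and \ref{prop:sums}, this establishes Theorem~\ref{thm:main}.

For Theorem~\ref{thm:zfc}, put $\mu = \max(\lambda,|k|,\aleph_{0})$ and take $\kappa = \beth_{\mu^{+}}$.
This is a strong limit cardinal of cofinality $\mu^{+}$, and the same two propositions apply.

\section{Periodic cyclic homology: proof of Theorem~\ref{thm:hp}}

In this section $k$ has characteristic zero.
Our reference for cyclic sets and their homology is \cite{Loday}.

Let $T$ be Thompson's group of homeomorphisms of $\mathbb{R}/\mathbb{Z}$, and let $G$ be the group of all lifts of elements of $T$ to $\mathbb{R}$.
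The translation $z(r) = r+1$ is central in $G$, and $G/\langle z \rangle = T$.
Enumerate $\mathbb{Q}$ beginning with $0$, and put $g < h$ if $g(r) < h(r)$ at the first rational $r$ where $g$ and $h$ differ.
This is a total order on $G$ which is invariant under left multiplication.
Every element of $G$ lies between two powers of $z$.

Let $S$ consist of a zero and the pairs $(q,g) \in G \times G$, with product
$$(q,g)(r,h) = (\min(q,gr),\,gh).$$
It is the semidirect product of a chain by a group, with a zero adjoined, and so is a countable inverse semigroup.
Its non-zero idempotents are the pairs $(q,1)$, and $(q,g)$ is an arrow from $(g^{-1}q,1)$ to $(q,1)$.
There is thus exactly one arrow from any identity of $\mathsf{G}_{d}(S)$ to any other.
So $S$ has one non-zero $\mathcal{D}$-class and only trivial subgroups.

Define a linear map $\tau \colon kS \to k$ by $\tau(q,g) = 1$ if $g = z$, and $\tau(q,g) = 0$ otherwise.
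It is a trace, because $z$ is central.
The trace $\operatorname{Tr} \otimes \tau$ on $M_{E}(kS)$ restricts to $\tau$ on a corner.
It vanishes on the image of $\rho$, since $\rho(\delta_{s})$ has a diagonal entry only when $s$ is an idempotent.
Consequently, $\HP_{0}(\rho)$ fails to be surjective as soon as $\tau$ is non-zero on $\HP_{0}(kS)$.
We now produce a class on which it is non-zero.

Let $Y$ be the simplicial set whose $n$-simplices are the tuples $(p_{0}, \ldots, p_{n})$ in $G$ with
$p_{0} \leq \cdots \leq p_{n} \leq zp_{0}$.
Faces delete entries and degeneracies repeat them.

\begin{lemma}\label{lem:contractible}
The simplicial set $Y$ is contractible.
\end{lemma}
\begin{proof}
It is associated with the ordered simplicial complex whose simplices are the finite non-empty sets $F \subseteq G$ with $\max F \leq z \min F$.
By adjoining a long enough run of consecutive powers of $z$, we can enlarge any finite set of vertices to a set $v_{0} < \cdots < v_{m}$ with $v_{i+1} \leq zv_{i}$ for all $i$.
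Suppose that $m \geq 1$.
In the full subcomplex on these vertices, the link of $v_{0}$ is the non-empty simplex $\{v_{i} \colon v_{0} < v_{i} \leq zv_{0}\}$.
Deleting $v_{0}$ therefore preserves the homotopy type, and by induction the subcomplex is contractible.
\end{proof}

Let $Z_{n}$ be the set of orbits of $G$, acting diagonally on the left, on $G^{n+1} \times Y_{n}$.
The $i$th face of $(x_{0}, \ldots, x_{n};p_{0}, \ldots, p_{n})$ deletes $x_{i}$ and $p_{i}$, and the $i$th degeneracy repeats them.
Write $x_{-1} = z^{-1}x_{n}$ and $p_{-1} = z^{-1}p_{n}$, and put
$$t(x_{0}, \ldots, x_{n};p_{0}, \ldots, p_{n}) = (x_{-1}, \ldots, x_{n-1};p_{-1}, \ldots, p_{n-1}).$$
The operator $t^{n+1}$ is multiplication by $z^{-1}$, which is trivial on orbits.
Thus $Z$ is a cyclic set.

Forgetting the $p_{i}$ gives a map of cyclic sets $Z \to W$, where $W_{n} = G \backslash G^{n+1}$.
The substitution $g_{i} = x_{i-1}^{-1}x_{i}$ identifies $W$ with the part of the cyclic nerve of $G$ on which $g_{0} \cdots g_{n} = z$.
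The map $Z \to W$ is a bundle with fibre $Y$, and so is a weak equivalence by Lemma~\ref{lem:contractible}.
It therefore induces isomorphisms on the cyclic and periodic cyclic homology of the associated cyclic modules $kZ$ and $kW$.

\begin{lemma}\label{lem:euler}
The canonical map $\HP_{0}(kZ) \to \HC_{0}(kZ) = k$ is surjective.
\end{lemma}
\begin{proof}
We may replace $Z$ by $W$.
By Burghelea's theorem \cite{Burghelea} (see also \cite{Eckmann}), there are isomorphisms $\HC_{n}(kW) \cong H_{n}(T;k)$.
Under them, the periodicity operator is, up to sign, the cap product with the Euler class $u \in H^{2}(T;k)$ of the extension $G \to T$.
Ghys and Sergiescu \cite{GS} proved that $H^{\ast}(T;\mathbb{Q}) = \mathbb{Q}[u,v]/(uv)$, where $v$ also has degree $2$.
In particular, $u^{n} \neq 0$ for all $n$, and the homology of $T$ is finite-dimensional in each degree.

The elements of $\HC_{2n}(kW)$ lying over $1 \in \HC_{0}(kW)$ therefore form a non-empty finite-dimensional affine space.
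An inverse sequence of such spaces has non-empty limit.
Finally, $\HP_{0}(kW)$ maps onto $\varprojlim \HC_{2n}(kW)$.
\end{proof}

Define $\theta \colon kZ_{n} \to (kS)^{\otimes (n+1)}$ by $\theta(x;p) = s_{0} \otimes \cdots \otimes s_{n}$, where
$$s_{i} = (x_{i-1}^{-1}p_{i-1},\; x_{i-1}^{-1}x_{i}) \qquad (0 \leq i \leq n).$$
This depends only on the orbit of $(x;p)$, and it takes $t$ to the cyclic permutation of the tensor factors.
For $0 \leq i < n$ we have $p_{i-1} \leq p_{i}$, and so
$$s_{i}s_{i+1} = (x_{i-1}^{-1}\min(p_{i-1},p_{i}),\; x_{i-1}^{-1}x_{i+1}) = (x_{i-1}^{-1}p_{i-1},\; x_{i-1}^{-1}x_{i+1}).$$
Hence $\theta$ commutes with the faces $d_{i}$ for $i < n$, and also with $d_{n} = d_{0}t$.

The periodic cyclic bicomplex involves only the faces and the cyclic operator, and it computes $\HP$ for algebras with or without an identity.
So $\theta$ induces a map $\HP_{0}(kZ) \to \HP_{0}(kS)$.
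In degree $0$ we have $\theta(x_{0};p_{0}) = (x_{0}^{-1}p_{0},z)$.
Thus $\tau\theta$ is the augmentation which identifies $\HC_{0}(kZ)$ with $k$.
By Lemma~\ref{lem:euler}, the trace $\tau$ is non-zero on $\HP_{0}(kS)$, and so $\HP(\rho)$ is not an isomorphism.

Periodic cyclic homology factors through bivariant algebraic $K$-theory \cite{CT}, so $\rho$ is not invertible there either.
Theorem~\ref{thm:hp} is now proved.

\section{What remains of the conjecture}

Discretisation holds for finite semilattices by M\"obius inversion, and every semilattice is the directed union of its finite subsemilattices.
The theory $\mathsf{H}$ is able to fail on $S_{\kappa}$ because it does not commute with this directed union.
Theorem~\ref{thm:main} thus shows that, in the presence of a weakly compact cardinal,
commuting with direct sums is too weak a substitute for commuting with filtered colimits.
Theorem~\ref{thm:hp} shows that some hypothesis of this kind is needed even when $S$ is countable and $k\mathsf{G}_{d}(S)$ is Morita equivalent to $k$.

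Three questions are left open by our arguments.
The first is whether Conjecture~\ref{conj} can be refuted in ZFC alone.
The second is whether it holds for countable inverse semigroups.
The third is whether it holds for theories, such as $\KH$ itself, which commute with all filtered colimits.

\end{document}
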